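\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\usepackage[inner=2.6cm,outer=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\aH}{\mathsf{H}}
\newcommand{\sd}{\mathsf{d}}

\title{A short proof of the splitting theorem for perimeter minimizing sets\\ in manifolds with slow volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cucinotta and Magnabosco proved that a complete manifold with non-negative sectional curvature and quadratic volume growth which contains a perimeter minimizing set is a product $N\times\R$, the set being $N\times[0,+\infty)$. We give a short proof, which tests minimality against one explicit function of the distance from the boundary. The proof needs only non-negative Ricci curvature, and a change of cut-off function extends it to cubic volume growth.
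\end{abstract}

\section{Introduction}

In $\R^n$ with $n\leq 7$, every perimeter minimizing set is a half space. In a Riemannian manifold, the natural counterpart of a half space is one half of a product $N\times\R$.

Under curvature assumptions, the stability inequality often shows that a minimal hypersurface is totally geodesic: see \cite{FS,SY} in dimension three and \cite{CLS,HW} in dimension four. Stability, however, sees the metric only near the hypersurface. A conclusion about the whole manifold has to use competitors at a definite distance from it.

\medskip
\noindent\textbf{Question 1} (\cite{CM})\textbf{.} Which assumptions on $M$ force every perimeter minimizing set $E\subset M$ to be one half of an isometric splitting $M\cong N\times\R$?
\medskip

As recalled in \cite{CM}, work of Anderson gives a splitting of the universal cover when $\Ric_M\geq0$, the volume growth is at most cubic, and the sectional curvature is bounded above (see \cite{A83,A90,AR}). In dimension three, Liu's perturbation method \cite{Liu} produces splittings with no upper curvature bound. In arbitrary dimension, Cucinotta and Magnabosco obtained the following answer. Throughout, manifolds are complete, connected and without boundary, sets are identified up to null sets, and the trivial minimizers $\emptyset$ and $M$ are excluded.

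\begin{thm}[{\cite[Theorem 1.1]{CM}}]\label{TMain}
Let $(M^n,g,p)$ be a pointed Riemannian manifold with $\Sec_M\geq0$ and
\begin{equation}\label{Equad}
\liminf_{r\to+\infty}\frac{\Vol(B_r(p))}{r^2}<+\infty.
\end{equation}
If $E\subset M$ is perimeter minimizing, then there is an isometry $M\cong N\times\R$ under which $E\cong N\times[0,+\infty)$.
\end{thm}

The proof in \cite{CM}, which is the only one we know of, first shows that $\partial E$ is smooth, totally geodesic and connected. It then glues a half cylinder to $E$, classifies the blow-downs of the resulting Alexandrov space using the theory of $\RCD$ spaces, and brings a line back from the blow-down.

The purpose of this paper is to prove Theorem \ref{TMain} without any of these steps. We use three classical results: the regularity theory of perimeter minimizers, the Heintze--Karcher inequality, and the Cheeger--Gromoll Splitting Theorem. Since only the Ricci curvature enters, the same argument proves the stronger statement proposed at the end of the introduction of \cite{CM}.

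\begin{thm}\label{TRic}
The conclusion of Theorem \ref{TMain} holds if $\Ric_M\geq0$ and
\begin{equation}\label{Eint}
\int_1^{+\infty}\frac{t^2}{\Vol(B_t(p))}\,dt=+\infty.
\end{equation}
\end{thm}

The part of this integral over $[r/2,r]$ is at least $r^3/(8\Vol(B_r(p)))$, so \eqref{Eint} holds whenever $\liminf_{r\to+\infty}r^{-3}\Vol(B_r(p))<+\infty$. In particular, the upper curvature bound in Anderson's result is not needed for perimeter minimizing sets. Cubic growth cannot be replaced by quartic growth, by the example from \cite[Remark 3.11]{DJX} pointed out in \cite{CM}.

\medskip
The idea of the proof is the following. It is enough to find one geodesic normal to $\partial E$ which minimizes the distance from $\partial E$ for all time in both directions, because such a geodesic is a line. Suppose first that $\partial E$ is smooth and compact, and move it outwards by a distance $T$. Its area element does not increase, since $\Ric_M\geq0$, and the points whose normal geodesics stop minimizing before time $T$ are lost. Minimality allows no loss of area, so almost every normal geodesic minimizes up to time $T$.

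If $\partial E$ is not compact, the displacement must be cut off. Normal graphs over $\partial E$ are hard to control without further curvature bounds. We take instead a cut-off function $\varphi:M\to[0,T]$ \emph{on the ambient manifold}, and enlarge $E$ by the superlevel sets of
\[
u=\big(\varphi-\sd(\cdot,\partial E)\big)_+ .
\]
The inequality $2|\nabla u|\leq1+|\nabla u|^2$ shows that cutting off costs at most the Dirichlet energy of $\varphi$ in the $T$-neighbourhood of $\partial E$ (Proposition \ref{Pcore}). The volume of this neighbourhood grows one power of $r$ more slowly than that of $M$ (Lemma \ref{Lslab}), so the cost can be made arbitrarily small.

\medskip
Several ingredients come from earlier work. Splitting along the normal geodesics of a compact mean-convex boundary goes back to Kasue \cite{Kasue} (see also \cite{CK}). The observation that the Heintze--Karcher inequality applies to singular minimizers, because nearest points are regular, is Gromov's \cite{Gromov}. Cut-off functions of small energy are the standard way to exploit the stability inequality \cite{FS,SY,CM}, and Proposition \ref{Pcore} can be viewed as a substitute for that inequality at a finite distance. The closest method we know is that of Cucinotta and Mondino \cite{CMo1,CMo2}, who combine parabolicity with the superharmonicity of distance functions (see also \cite{MS}) to show that two given disjoint hypersurfaces are parallel. Finally, the proof in \cite{CM} also ends by applying the Splitting Theorem to a line normal to $\partial E$. What is new here is the way this line is found.

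\section{Preliminaries}

We assume $n\geq2$, the case $n=1$ being trivial. We write $\sd$ for the Riemannian distance, $\aH^{n-1}$ for the Hausdorff measure, $\Lip_c(M)$ for the compactly supported Lipschitz functions, and $a_+:=\max\{a,0\}$. The perimeter of a set $E$ in an open set $U$ is $P(E,U):=|D\chi_E|(U)$. We use the Leibniz rule for the product of a Lipschitz function and a function of locally bounded variation, and the coarea formula $|Dw|(U)=\int_\R P(\{w>s\},U)\,ds$ (see \cite[Chapter 3]{AFP}).

\begin{definition}[Perimeter minimizing sets]
Let $E\subset M$ be a set of locally finite perimeter such that $E$ and $M\setminus E$ have positive volume. We call $E$ perimeter minimizing if $P(E,U)\leq P(F,U)$ whenever $U$ is a bounded open set and $F\Delta E\subset\subset U$.
\end{definition}

The next statement collects the classical regularity theory that we need (see \cite[\S\S36--37]{Simon} and \cite{Morgan}, and \cite{Gromov} for the second item).

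\begin{thm}\label{Treg}
A perimeter minimizing set $E\subset M$ has a closed representative whose boundary $\partial E$ is the support of $|D\chi_E|$ and has zero volume. Let $\Sigma\subset\partial E$ be the set of points near which $E$ is a domain with smooth boundary. Then:
\begin{enumerate}
\item[(i)] $\Sigma$ is a non-empty minimal hypersurface, and $|D\chi_E|$ is the restriction of $\aH^{n-1}$ to $\Sigma$;
\item[(ii)] if $y\in M\setminus\partial E$ and $x\in\partial E$ satisfy $\sd(y,x)=\sd(y,\partial E)$, then $x\in\Sigma$.
\end{enumerate}
\end{thm}

We recall the reason for (ii). A ball touches $\partial E$ at $x$, so the boundary of a tangent cone to $E$ at $x$ lies in a half space. A minimizing cone with this property is a half space, and De Giorgi's regularity theorem applies.

\begin{thm}[Splitting Theorem \cite{CG}]\label{Tsplit}
Let $\Ric_M\geq0$ and let $\gamma:\R\to M$ be a line, that is, $\sd(\gamma(s),\gamma(t))=|s-t|$ for all $s,t$. Then there is an isometry $M\cong N\times\R$ under which $\gamma(t)=(q,t)$ for some $q\in N$.
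\end{thm}

\emph{For the rest of the paper, $\Ric_M\geq0$ and $E\subset M$ is the closed representative of a perimeter minimizing set.} Let $\delta$ be the signed distance from $\partial E$, positive outside $E$. It is $1$-Lipschitz, and $E=\{\delta\leq0\}$. Let $\nu$ be the outer unit normal of $E$ along $\Sigma$. For $x\in\Sigma$ we set
\[
\gamma_x(t):=\exp_x(t\nu(x)),\qquad c(x):=\sup\{t\geq0:\delta(\gamma_x(t))=t\}\in[0,+\infty].
\]
Since $\delta$ is $1$-Lipschitz, a number $t\geq0$ satisfies $\delta(\gamma_x(t))=t$ if and only if $t\leq c(x)$. In particular, the sets $\{c\geq t\}$ are closed in $\Sigma$, and $c$ is a Borel function. The set $E':=\{\delta\geq0\}$ is also perimeter minimizing, and passing from $E$ to $E'$ preserves $\Sigma$ and changes the signs of $\delta$ and $\nu$.

We end this section with two standard inequalities, whose proofs we include. The first is the Heintze--Karcher inequality \cite{HK}.

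\begin{lemma}\label{LHK}
Every point of $M\setminus E$ has the form $\gamma_x(t)$ with $x\in\Sigma$ and $0<t\leq c(x)$. Moreover, for every Borel function $f\geq0$,
\[
\int_{M\setminus E}f\,d\Vol\leq\int_\Sigma\int_0^{c(x)}f(\gamma_x(t))\,dt\,d\aH^{n-1}(x).
\]
\end{lemma}

\begin{proof}
A shortest geodesic from $\partial E$ to a point of $M\setminus E$ starts at some $x\in\Sigma$, by Theorem \ref{Treg}(ii), and its initial velocity is then $\nu(x)$. This proves the first assertion.

Let $J(x,t)$ be the Jacobian of the smooth map $(x,t)\mapsto\gamma_x(t)$ on $\Sigma\times\R$. A normal geodesic does not minimize the distance from $\Sigma$ beyond a focal point, so $J>0$ for $0\leq t<c(x)$. In this range, $h:=\partial_t\log J$ satisfies the Riccati equation
\[
\partial_th=-|\Pi_t|^2-\Ric(\dot\gamma_x,\dot\gamma_x)\leq0,
\]
where $\Pi_t$ is the second fundamental form of the local parallel hypersurface. We have $J(x,0)=1$, and $h(x,0)=0$ because $\Sigma$ is minimal. Hence $J\leq1$ for $0\leq t\leq c(x)$, and the area formula gives the inequality.
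\end{proof}

The second inequality expresses minimality in terms of functions.

\begin{lemma}\label{Ltrace}
For every non-negative $u\in\Lip_c(M)$,
\[
\int_\Sigma u\,d\aH^{n-1}\leq\int_{M\setminus E}|\nabla u|\,d\Vol.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $u\leq1$. Let $U$ be a bounded open set containing the support of $u$, and let $w:=u+(1-u)\chi_E$. For $0<s<1$, the set $\{w>s\}=E\cup\{u>s\}$ is a competitor for $E$ in $U$. The coarea formula and the identity $Dw=(1-u)D\chi_E+(1-\chi_E)\nabla u\,\Vol$ give
\[
P(E,U)\leq\int_0^1P(\{w>s\},U)\,ds=|Dw|(U)\leq P(E,U)-\int_\Sigma u\,d\aH^{n-1}+\int_{M\setminus E}|\nabla u|\,d\Vol.
\]
Since $P(E,U)$ is finite, the lemma follows.
\end{proof}

\section{Main result}

We set $\rho:=\sd(p,\cdot)$, $B_r:=B_r(p)$, and $S_T:=\{0<|\delta|<T\}$ for $T>0$. We first bound the volume growth of $S_T$.

\begin{lemma}\label{Lslab}
If $r\geq T$, then $\Vol(S_T\cap B_r)\leq\frac Tr\Vol(B_{3r})$.
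\end{lemma}

\begin{proof}
If $0<t\leq c(x)$ and $\gamma_x(t)\in S_T\cap B_r$, then $t<T$ and $x\in B_{2r}$. Applying Lemma \ref{LHK}, and then Lemma \ref{Ltrace} with $u=(3r-\rho)_+$, we get
\[
\Vol\big((S_T\cap B_r)\setminus E\big)\leq T\,\aH^{n-1}(\Sigma\cap B_{2r})\leq\frac Tr\Vol(B_{3r}\setminus E).
\]
Adding the same inequality for $E'$ gives the claim.
\end{proof}

The following estimate is the heart of the proof. Its left-hand side measures the normal geodesics which stop minimizing before they reach the height prescribed by $\varphi$.

\begin{proposition}\label{Pcore}
Let $T>0$, let $\tau:=\min\{c,T\}$, and let $\varphi:M\to[0,T]$ be $1$-Lipschitz with compact support. Then
\begin{equation}\label{Ecore}
\int_\Sigma\Big(\varphi\big(\gamma_x(\tau(x))\big)-\tau(x)\Big)_+\,d\aH^{n-1}(x)\leq\frac12\int_{S_T}|\nabla\varphi|^2\,d\Vol.
\end{equation}
\end{proposition}

\begin{proof}
Let $u:=(\varphi-|\delta|)_+\in\Lip_c(M)$. Let $G$ be the Borel set of points of $M\setminus E$ at which $u$, $\varphi$ and $\delta$ are differentiable; it has full measure in $M\setminus E$. Define $f:=|\nabla u\cdot\nabla\delta|$ on $G$ and $f:=0$ elsewhere. Since $\delta$ is $1$-Lipschitz and grows at unit rate along $\gamma_x$ up to time $c(x)$,
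\begin{equation}\label{Egrad}
\nabla\delta(\gamma_x(t))=\dot\gamma_x(t)\qquad\text{whenever }0<t\leq c(x)\text{ and }\gamma_x(t)\in G.
\end{equation}
In particular $|\nabla\delta|=1$ on $G$. On $G\cap\{u>0\}$, which is contained in $S_T$, we have $\nabla\varphi=\nabla u+\nabla\delta$, so that
\[
|\nabla\varphi|^2\geq|\nabla u|^2+1-2f\geq2|\nabla u|-2f.
\]
On $G\cap\{u=0\}$ we have $\nabla u=0$, because $u\geq0$. Therefore
\begin{equation}\label{Epoint}
\int_{M\setminus E}|\nabla u|\,d\Vol\leq\int_{M\setminus E}f\,d\Vol+\frac12\int_{S_T}|\nabla\varphi|^2\,d\Vol.
\end{equation}

Now fix $x\in\Sigma$ and consider, for $0\leq t\leq c(x)$, the Lipschitz function
\[
u_x(t):=u(\gamma_x(t))=\big(\varphi(\gamma_x(t))-t\big)_+.
\]
It is non-increasing because $\varphi$ is $1$-Lipschitz, and it vanishes for $t\geq T$. By \eqref{Egrad}, $f(\gamma_x(t))$ equals $|u_x'(t)|$ if $\gamma_x(t)\in G$, and it is zero otherwise. Hence
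\begin{equation}\label{Eray}
\int_0^{c(x)}f(\gamma_x(t))\,dt\leq-\int_0^{c(x)}u_x'(t)\,dt=u(x)-u_x(\tau(x)).
\end{equation}
Using Lemma \ref{Ltrace}, \eqref{Epoint}, Lemma \ref{LHK} and \eqref{Eray}, in this order, we obtain
\[
\int_\Sigma u\,d\aH^{n-1}\leq\int_\Sigma\big(u(x)-u_x(\tau(x))\big)\,d\aH^{n-1}(x)+\frac12\int_{S_T}|\nabla\varphi|^2\,d\Vol.
\]
Cancelling the finite term $\int_\Sigma u\,d\aH^{n-1}$ gives \eqref{Ecore}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
We proceed in three steps.

\medskip
\textbf{Step 1}: For every $T>0$ there are compactly supported $1$-Lipschitz functions $\varphi_i:M\to[0,T]$ with
\begin{equation}\label{Ecut}
\varphi_i\to T\ \text{ pointwise}\qquad\text{and}\qquad\int_{S_T}|\nabla\varphi_i|^2\,d\Vol\to0.
\end{equation}

\noindent By \eqref{Equad}, there are radii $r_i\uparrow+\infty$ with $r_i\geq T$ and $r_i^{-3}\Vol(B_{3r_i})\to0$. Take $\varphi_i:=T(1-\rho/r_i)_+$. By Lemma \ref{Lslab},
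\[
\int_{S_T}|\nabla\varphi_i|^2\,d\Vol\leq\frac{T^2}{r_i^2}\Vol(S_T\cap B_{r_i})\leq T^3\,\frac{\Vol(B_{3r_i})}{r_i^3}\to0.
\]

\medskip
\textbf{Step 2}: There is $x\in\Sigma$ such that $\delta(\gamma_x(t))=t$ for every $t\in\R$.
\medskip

\noindent Inserting $\varphi_i$ in \eqref{Ecore} and applying Fatou's Lemma, we find
\[
\int_\Sigma\big(T-\min\{c,T\}\big)\,d\aH^{n-1}=0.
\]
This holds for every $T>0$, so $c=+\infty$ almost everywhere on $\Sigma$. In other words, almost every $x\in\Sigma$ satisfies $\delta(\gamma_x(t))=t$ for all $t\geq0$. The same argument for $E'$ gives this identity for almost every $x$ and all $t\leq0$. Since $\aH^{n-1}(\Sigma)>0$, some $x$ has both properties.

\medskip
\textbf{Step 3}: $M\cong N\times\R$ and $E\cong N\times[0,+\infty)$.
\medskip

\noindent Since $\delta$ is $1$-Lipschitz, the geodesic $\gamma_x$ from Step 2 is a line. By Theorem \ref{Tsplit}, we may write $M=N\times\R$ with $\gamma_x(t)=(q,t)$. For $(y,s)\in N\times\R$ and $t>0$, the Lipschitz bound on $\delta$ gives
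\[
t-\sd\big((y,s),(q,t)\big)\leq\delta(y,s)\leq-t+\sd\big((y,s),(q,-t)\big).
\]
Both bounds tend to $s$ as $t\to+\infty$. Hence $\delta(y,s)=s$ and $E=\{\delta\leq0\}=N\times(-\infty,0]$. Reflecting the factor $\R$ completes the proof.
\end{proof}

Theorem \ref{TRic} requires only a better choice of cut-off functions.

\begin{proof}[Proof of Theorem \ref{TRic}]
Steps 2 and 3 use only $\Ric_M\geq0$ and the statement of Step 1, so it suffices to prove that statement under \eqref{Eint}. Let $a_k:=8^{-k}\Vol(B_{6\cdot2^k})$. The part of the integral \eqref{Eint} over $[6\cdot2^k,6\cdot2^{k+1}]$ is at most $12^3/a_k$, so $\sum_ka_k^{-1}=+\infty$.

Let $\psi_k:=\min\{1,(2-2^{-k}\rho)_+\}$. This function is $2^{-k}$-Lipschitz, and its gradient vanishes almost everywhere outside the annulus $B_{2^{k+1}}\setminus B_{2^k}$. If $2^k\geq T$, Lemma \ref{Lslab} gives $\int_{S_T}|\nabla\psi_k|^2\,d\Vol\leq Ta_k$. For each $i\geq1$ with $2^i\geq T$, choose $m_i\geq i$ such that $\Lambda_i:=\sum_{k=i}^{m_i}a_k^{-1}\geq i$, and set
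\[
\varphi_i:=\frac T{\Lambda_i}\sum_{k=i}^{m_i}\frac{\psi_k}{a_k}.
\]
Being a convex combination of the functions $T\psi_k$ with $i\leq k\leq m_i$, the function $\varphi_i$ is $1$-Lipschitz, has compact support, takes values in $[0,T]$, and equals $T$ on $B_{2^i}$. Since the annuli are disjoint,
\[
\int_{S_T}|\nabla\varphi_i|^2\,d\Vol\leq\frac{T^2}{\Lambda_i^2}\sum_{k=i}^{m_i}\frac{Ta_k}{a_k^2}=\frac{T^3}{\Lambda_i}\to0.
\]
This proves \eqref{Ecut}.
\end{proof}

\end{document}
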